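\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\hat{h}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\baselineskip=17pt

\begin{center}
{\bf Lowering the exponent in Dobrowolski's bound over function fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7 mm}

{\bf 1. Introduction.}

Write $h(\al)$ for the absolute logarithmic height of an algebraic number
$\al$ of degree $d$, so that $dh(\al)$ is the logarithm of its Mahler
measure. Lehmer's problem \cite{Lehmer}, which dates from 1933, asks whether
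$dh(\al)$ is bounded away from zero when $\al$ is neither zero nor a root of
unity. Blanksby and Montgomery \cite{BM} in 1971, and Stewart \cite{Stew} in
1978, gave lower bounds of order $1/(d\log d)$. In 1979, Dobrowolski
\cite{Dob} added Fermat's little theorem to Stewart's method and obtained
\begin{equation}
\label{eq:dob}
dh(\al) > c \left( \frac{\log \log d}{\log d} \right)^{3}.
\end{equation}

Later work on the general case has concerned the constant. Cantor and Straus
\cite{CS} and Louboutin \cite{Loub} reached $c=2-\epsilon$ and
$c=9/4-\epsilon$ for large $d$, and Voutier \cite{Vou} showed that $c=1/4$
is admissible for every $d \geq 2$. Dimitrov \cite{Dim} has proved the
related conjecture of Schinzel and Zassenhaus, but the exponent $3$ in
\eqref{eq:dob} has not been lowered. The same exponent occurs in Laurent's
theorem \cite{Lau} on elliptic curves with complex multiplication.

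Over the field $K=\bbF_{q}(\theta)$, the part of the multiplicative group is
played by the Carlitz module. This is the $\bbF_{q}$-linear action
$a \mapsto C_{a}$ of the ring $\bbF_{q}[\theta]$ on $\overline{K}$ determined
by $C_{\theta}(X)=\theta X+X^{q}$. Its torsion points take the place of the
roots of unity. If $h$ is the absolute logarithmic height on $\overline{K}$,
normalised by $h(\theta)=1$, then the canonical height is
\begin{displaymath}
\hh(\al) = \lim_{i \rightarrow \infty}
\frac{h \left( C_{\theta^{i}}(\al) \right)}{\deg C_{\theta^{i}}}.
\end{displaymath}

Denis \cite{Den} introduced this height in 1992, for general Drinfeld
modules, and conjectured the analogue of Lehmer's inequality. For the Carlitz
module he proved the analogue of \eqref{eq:dob}: if $\al$ is separable of
degree $d$ over $K$ and is not a torsion point, then
\begin{equation}
\label{eq:denis}
d\hh(\al) \geq c(q) \left( \frac{\log \log (qd)}{\log (qd)} \right)^{3}.
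\end{equation}
Ghioca \cite{Ghi} later proved local inequalities, and David and Pacheco
\cite{DP} treated points in abelian extensions. Demangos \cite{Dem}, and then
Bosser and Galateau \cite{BG}, obtained bounds of Dobrowolski's type for
Drinfeld modules with complex multiplication. As far as we know,
\eqref{eq:denis} has remained the best bound for general separable points of
the Carlitz module, and no exponent below $3$ has been obtained in any of
these settings.

In this article we replace the exponent $3$ by $2$ over function fields.

\begin{theorem}
\label{thm:carlitz}
Suppose that $\al$ is separable of degree $d$ over $\bbF_{q}(\theta)$ and is
not a torsion point of the Carlitz module. Then
\begin{displaymath}
d\hh(\al) > \frac{1}{3200\, q^{2} \left( \log_{q} d+7 \right)^{2}}.
\end{displaymath}
\end{theorem}

The same exponent holds for every Drinfeld module with complex
multiplication. Let $A_{0}$ be the ring of elements of a global function
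field which are regular outside one place. Let $\phi$ be a Drinfeld
$A_{0}$-module of generic characteristic and rank $r$, defined over a finite
extension $K_{0}$ of the field of fractions of $A_{0}$. Its canonical height
$\hh_{\phi}$ is defined as above, using any non-constant $\theta \in A_{0}$.
We say that $\phi$ has complex multiplication if its ring of endomorphisms
over $\overline{K_{0}}$ has rank $r$ over $A_{0}$. This is always so when
$r=1$.

\begin{theorem}
\label{thm:cm}
Suppose that $\phi$ has complex multiplication. There is a constant
$c(\phi)>0$ such that
\begin{displaymath}
d\hh_{\phi}(\al) \geq \frac{c(\phi)}{(1+\log d)^{2}}
\end{displaymath}
for every non-torsion point $\al$ which is separable of degree $d$ over
$K_{0}$.
\end{theorem}

As in \cite{Dob}, a lower bound for the height limits the number of factors
of a polynomial. Take $K=\bbF_{q}(\theta)$ and fix $R \in K[X]$. Since
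$\hh-h$ is bounded, a root $\al$ of $C_{a}(X)-R(X)$ satisfies
$q^{\deg a}\hh(\al) = \hh(R(\al)) \leq c(R)(\hh(\al)+1)$. When $\deg a$ is
large, the sum of the heights of the $q^{\deg a}$ roots is therefore at most
$2c(R)$, and Theorem~\ref{thm:carlitz} gives the following.

\begin{corollary}
As $\deg a \rightarrow \infty$, the polynomial $C_{a}(X)-R(X)$ has
$O((\deg a)^{2})$ separable irreducible factors over $K$ whose roots are not
torsion points.
\end{corollary}

Here is an informal account of where the saving comes from. Put $L=\log d$
and ignore powers of $\log L$. In Dobrowolski's argument an auxiliary
polynomial vanishes to order $T$ at $\al$, and it needs degree about $dTL$
if its coefficients are to be small enough. It is then evaluated at $\al^{p}$
for primes $p$ up to about $L^{2}$. These two factors, $L$ and $L^{2}$,
produce the exponent $3$.

We remove the first factor by using a polynomial $F(X,Y)$ which vanishes to
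order $T$ at $(\al,\theta)$. Its degree in $X$ is only about $dT$, and the
remaining unknowns are supplied by its degree in $Y$. We evaluate it at the
points $(C_{P}(\al),c)$, where $P \in \bbF_{q}[\theta]$ is irreducible and
$c \in \overline{\bbF}_{q}$ is a root of $P$. At a place where $\theta-c$
vanishes, such a point is congruent to a conjugate of $(\al,\theta)$. Since
$c$ has height zero, the degree in $Y$ costs nothing at this step. Finally,
the set of these points is stable under $(x,y) \mapsto (x,y^{q})$, and this
gives the zero estimate that two variables require.

The auxiliary polynomial and the use of the Frobenius congruence are due to
Stewart and Dobrowolski, and in this setting to Denis. An independent second
copy of $\theta$, with a Frobenius map acting on only one of the two copies,
is familiar from Anderson's theory of $t$-motives \cite{And}. What appears
to be new is its use in Lehmer's problem.

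We do not prove Denis's conjecture, and we do not improve \eqref{eq:dob} for
algebraic numbers. The proof uses the fact that $\theta$ is congruent, at a
place above $P$, to an element of height zero whose degree is only the
logarithm of the norm of $P$. We know of no substitute for this over $\bbQ$.

\vspace{3 mm}

{\bf 2. Preliminary Lemmas.}

We work in a setting which covers both theorems. Let $K$ be a global function
field whose full field of constants is $\bbF_{q}$. From now on, $\log$ is the
logarithm to base $q$. For a place $w$ of $K$, put
$\log |z|_{w}=-\deg(w)\ord_{w}(z)$. If $K'$ is a finite separable extension of
$K$ and $v$ is a place of $K'$ above $w$, let $|\cdot|_{v}$ extend
$|\cdot|_{w}$ and put $n_{v}=[K'_{v}:K_{w}]/[K':K]$. For non-zero $z \in K'$
we have
\begin{displaymath}
\sum_{v|w} n_{v}=1, \qquad \sum_{v} n_{v}\log|z|_{v}=0, \qquad
h(z)=\sum_{v} n_{v}\log^{+}|z|_{v}.
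\end{displaymath}
Such sums do not change when $K'$ is enlarged. With degrees of places taken
over $\bbF_{q}$,
\begin{equation}
\label{eq:ord}
[K':K]\, n_{v}\log|z|_{v}=-\deg(v)\ord_{v}(z).
\end{equation}

Fix a non-constant $\theta \in K$ and put $\kappa=h(\theta)$, a positive
integer. We call a place infinite if it is a pole of $\theta$, and finite
otherwise. Let $\cO$ be the ring of elements of $K$ which are regular at all
finite places. ``Integral'' will mean integral over $\cO$.

Fix also an additive polynomial $g \in \cO[X]$ of degree $\delta \geq 2$,
whose linear term is $\theta X$ and whose leading coefficient lies in
$\bbF_{q}$. Write $g^{i}$ for its $i$-th iterate, and put
\begin{displaymath}
\lambda_{v}(z)=\lim_{i \rightarrow \infty} \delta^{-i}\log^{+}|g^{i}(z)|_{v},
\qquad
\hh(z)=\lim_{i \rightarrow \infty} \delta^{-i}h(g^{i}(z))
=\sum_{v} n_{v}\lambda_{v}(z).
\end{displaymath}
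The function $\lambda_{w}$ is defined on an algebraic closure
$\overline{K_{w}}$ of $K_{w}$. It satisfies
$\lambda_{w}(g(z))=\delta\lambda_{w}(z)$ and, because $g$ is additive,
$\lambda_{w}(z+z') \leq \max(\lambda_{w}(z),\lambda_{w}(z'))$. If a
non-constant polynomial $u \in K[X]$ commutes with $g$, then
$\hh(u(z))=(\deg u)\hh(z)$.

For an infinite place $w$ and an integer $n \geq 0$, put
\begin{displaymath}
\eps_{w}(n)=\sup \left\{ \lambda_{w}(z) : z \in \overline{K_{w}},\
|z|_{w} \leq |\theta|_{w}^{-n} \right\},
\end{displaymath}
and let $\eps(n)$ be the sum of these numbers over the infinite places of
$K$. A place $v$ above $w$ inherits the quantities attached to $w$. By the
{\it Carlitz case} we mean $K=\bbF_{q}(\theta)$ and $g=C_{\theta}$, so that
$\kappa=1$ and $\delta=q$.

\begin{lemma}
\label{lem:local}
{\rm (i)} If $\al$ is separable of degree $d$ over $K$ and is not integral,
then $d\hh(\al) \geq 1$.

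\noindent
{\rm (ii)} For each infinite place $w$ there is $\gamma_{w} \geq 0$ such that
$\left| \lambda_{w}(z)-\log^{+}|z|_{w} \right| \leq \gamma_{w}$ for all
$z \in \overline{K_{w}}$.

\noindent
{\rm (iii)} We have $\eps(n)=O(\delta^{-n})$. In the Carlitz case,
$\eps(n) \leq q^{-n}$.
\end{lemma}

\begin{proof}
(i) At a finite place, $\lambda_{v}(z)=\log^{+}|z|_{v}$. Apply \eqref{eq:ord}
at a finite pole of $\al$ in $K(\al)$.

(ii) Choose $\gamma_{w} \geq 0$ so that no term of $g(z)$ is larger than the
leading term when $\log|z|_{w}=\gamma_{w}$. If $\log|z|_{w}>\gamma_{w}$, then
$|g(z)|_{w}=|z|_{w}^{\delta}$, and so $\lambda_{w}(z)=\log|z|_{w}$. If
$\log|z|_{w} \leq \gamma_{w}$, then
$\log|g^{i}(z)|_{w} \leq \delta^{i}\gamma_{w}$ for all $i$, and so
$0 \leq \lambda_{w}(z) \leq \gamma_{w}$. The limit exists in this case too,
since the orbit either stays in the disc or leaves it.

(iii) For all large $n$, the polynomial $g$ maps the disc
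$|z|_{w} \leq |\theta|_{w}^{-n}$ into the disc
$|z|_{w} \leq |\theta|_{w}^{1-n}$. Hence
$\eps_{w}(n) \leq \eps_{w}(n-1)/\delta$. In the Carlitz case this holds for
every $n \geq 1$, and we may take $\gamma_{w}=1/(q-1)$, which gives
$\eps(0) \leq 1$.
\end{proof}

\begin{lemma}
\label{lem:dim}
Let $K'$ be a separable extension of $K$ of degree $d$. For each place $v$ of
$K'$ let $b_{v} \geq 0$, with $b_{v}=0$ for almost all $v$. Then the elements
$z \in K'$ with $\log|z|_{v} \leq b_{v}$ for all $v$ form an
$\bbF_{q}$-vector space of dimension at most
$d \left( 1+\sum_{v} n_{v}b_{v} \right)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ord}, this is the Riemann--Roch space of an effective divisor of
degree at most $d\sum_{v} n_{v}b_{v}$. Its dimension is at most this degree
plus the dimension of the field of constants of $K'$, and the latter is at
most $d$.
\end{proof}

\vspace{3 mm}

The next lemma is the analogue of Dobrowolski's lemmas \cite{Dob} on the
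conjugates and degrees of the powers of an algebraic number.

\begin{lemma}
\label{lem:conj}
Let $\psi$ be a Drinfeld $A$-module over $K$, and let $\al$ be a non-torsion
point which is separable of degree $d$ over $K$. Let $\pi_{1},\ldots,\pi_{t}$
generate distinct maximal ideals of $A$. Then no two of the elements
$\psi_{\pi_{i}}(\al)$ are conjugate over $K$, and all but at most
$\log_{2}d$ of them have degree $d$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\psi_{a}(\al)=\psi_{b}(\al)$, where $\sigma$ is an
element of order $k$ of the Galois group of the normal closure of $K(\al)$.
Since $\sigma$ commutes with $\psi$, induction gives
$\sigma^{j}\psi_{a^{j}}(\al)=\psi_{b^{j}}(\al)$ for all $j$. Taking $j=k$, we
get $a^{k}=b^{k}$, and so $aA=bA$.

Now put $K_{a}=K(\psi_{a}(\al))$. If $aA+bA=A$, then $K_{a}K_{b}=K_{1}$, while
$K_{ab} \subseteq K_{a} \cap K_{b}$. Hence
$[K_{1}:K_{b}] \leq [K_{a}:K_{ab}]$, that is,
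$[K_{1}:K_{a}][K_{1}:K_{b}] \leq [K_{1}:K_{ab}]$. It follows that
$\prod_{i} [K_{1}:K_{\pi_{i}}] \leq d$.
\end{proof}

\vspace{3 mm}

We shall measure polynomials by Gauss norms. If
$\Phi(x+U,y+V)=\sum \Phi_{\mu\nu}U^{\mu}V^{\nu}$, and $r$ and $r'$ are
integral powers of $q$, put
\begin{displaymath}
\|\Phi\|_{v}(x,y;r,r')=\max_{\mu,\nu} |\Phi_{\mu\nu}|_{v}\, r^{\mu}(r')^{\nu}.
\end{displaymath}
This norm is ultrametric and multiplicative. It equals the supremum of
$|\Phi|_{v}$ on the closed polydisc with centre $(x,y)$ and radii $(r,r')$
over $\overline{K_{w}}$. In particular, it does not change if the centre is
moved within the polydisc.

For the rest of this section we fix an integer $n \geq 1$ and put
\begin{displaymath}
r_{v}=\max(1,|\theta|_{v})^{-n} \quad \mbox{ and } \quad \omega=\kappa n+1.
\end{displaymath}
For a separable integral $\beta$ and a non-zero $\Phi \in K[X,Y]$, define
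\begin{displaymath}
H_{\beta}(\Phi)=\sum_{v} n_{v}\log \|\Phi\|_{v}(\beta,0;r_{v},1).
\end{displaymath}
At a finite place, the norm appearing here is the largest absolute value of a
coefficient of $\Phi$. We have
$H_{\beta}(\Phi\Psi)=H_{\beta}(\Phi)+H_{\beta}(\Psi)$, and $H_{\beta}$
vanishes on the non-zero elements of $K$ and of $\bbF_{q}[Y]$. It is
unchanged if $\beta$ is replaced by a conjugate.

In place of the powers of $X$ we use products of iterates of $g$, as is usual
in arithmetic dynamics (see, for instance, \cite{Baker}). If
$j=\sum_{i} j_{i}\delta^{i}$ with $0 \leq j_{i}<\delta$, put
\begin{displaymath}
e_{j}(X)=\prod_{i} \left( g^{i}(X) \right)^{j_{i}}.
\end{displaymath}
This is a polynomial of degree $j$ in $\cO[X]$.

\begin{lemma}
\label{lem:basis}
If $v$ is infinite and $0 \leq j<N$, then
\begin{displaymath}
\log \|e_{j}\|_{v}(x,y;r_{v},r')
\leq N \left( \lambda_{v}(x)+\eps_{v}(n) \right)
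+ \gamma_{v}\delta \left( 1+\log_{\delta}N \right).
\end{displaymath}
\end{lemma}

\begin{proof}
Suppose that $|z-x|_{v} \leq r_{v}$. Then
$\lambda_{v}(z) \leq \lambda_{v}(x)+\eps_{v}(n)$, and
Lemma~\ref{lem:local}(ii) gives
$\log^{+}|g^{i}(z)|_{v} \leq \delta^{i}\lambda_{v}(z)+\gamma_{v}$. Multiply
by $j_{i}$ and sum over $i$.
\end{proof}

\vspace{3 mm}

We now come to the main argument. Suppose that we are given
$\al,\beta_{1},\ldots,\beta_{s}$ and finite places $\fp_{1},\ldots,\fp_{s}$
of $K$, with $s \geq 1$, which satisfy the following conditions.

\vspace{2 mm}

\noindent
(a) Each of $\al,\beta_{1},\ldots,\beta_{s}$ is integral and is separable of
degree $d$ over $K$. No two of the $\beta_{i}$ are conjugate over $K$.

\noindent
(b) If $f \in \cO[X]$ is the monic minimal polynomial of $\al$, then
$\log|f(\beta_{i})|_{v} \leq -\deg \fp_{i}$ for every place $v$ above
$\fp_{i}$.

\noindent
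(c) For $z=\al,\beta_{1},\ldots,\beta_{s}$, we have
$d(\hh(z)+\eps(n)) \leq 1/(16\kappa^{2})$.

\vspace{2 mm}

Let $P_{i}$ be the minimal polynomial over $\bbF_{q}$ of the residue of
$\theta$ at $\fp_{i}$, and let $\ell_{i}$ be its degree. Then
$\ell_{i} \leq \deg\fp_{i}$. Put
\begin{displaymath}
\Lambda=\ell_{1}+\cdots+\ell_{s} \quad \mbox{ and } \quad
\ell_{\max}=\max_{i} \ell_{i}.
\end{displaymath}
Our aim is an upper bound for $\Lambda$.

Let $Z_{i}$ be the set of points $(\beta,c)$, where $\beta$ is a conjugate of
$\beta_{i}$ and $c$ is a root of $P_{i}$. It has $d\ell_{i}$ elements, and
these sets are disjoint by (a). For non-zero $\Phi \in K[X,Y]$, let
$\tau(\Phi)$ be the multiplicity of $\Phi$ at $(\al,\theta)$. At a point
$z=(\beta,c)$ we use a weighted multiplicity:
\begin{displaymath}
\ord_{z}\Phi=\min \left\{ \omega\mu+\nu : \Phi_{\mu\nu} \neq 0 \right\},
\quad \mbox{where } \Phi(\beta+U,c+V)=\sum \Phi_{\mu\nu}U^{\mu}V^{\nu}.
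\end{displaymath}

We first construct the auxiliary polynomial. The parameter $T$ will tend to
infinity with everything else fixed, and the implied constants may depend on
everything except $T$.

\begin{lemma}
\label{lem:aux}
Let $T$ be a sufficiently large multiple of $4\kappa$, and put
$N=4\kappa^{2}dT$ and $M=nT$. There is a non-zero $F \in K[X,Y]$ such that
$\deg_{X}F<N$, $\deg_{Y}F<M$, $\tau(F) \geq T$ and
\begin{displaymath}
H_{\beta_{i}}(F) \leq T/2+O(\log T) \quad \mbox{ for } 1 \leq i \leq s.
\end{displaymath}
\end{lemma}

\begin{proof}
Put $B=T/(4\kappa)$ and consider the polynomials
\begin{displaymath}
F(X,Y)=\sum_{j<N}\sum_{k<M} a_{jk}\, e_{j}(X)Y^{k},
\qquad a_{jk} \in \bbF_{q}[\theta], \quad \deg_{\theta}a_{jk}<B.
\end{displaymath}
They form an $\bbF_{q}$-subspace of $\cO[X,Y]$ of dimension
$NMB=\kappa ndT^{3}$. By (c),
\begin{equation}
\label{eq:budget}
\kappa B+N \left( \hh(z)+\eps(n) \right) \leq T/2
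\quad \mbox{ for } z=\al,\beta_{1},\ldots,\beta_{s}.
\end{equation}
The norms which define $H_{\beta_{i}}$ give $Y$ the value $1$, and at the
finite places they give $F$ a value at most $1$. So Lemma~\ref{lem:basis} and
\eqref{eq:budget} show that every non-zero $F$ in this space satisfies the
stated bound for $H_{\beta_{i}}(F)$.

Write $F(\al+U,\theta+V)=\sum F_{\mu\nu}U^{\mu}V^{\nu}$. Each $F_{\mu\nu}$
is an integral element of $K(\al)$ and depends $\bbF_{q}$-linearly on $F$. At
an infinite place $v$, we apply Lemma~\ref{lem:basis} to the norm with centre
$(\al,\theta)$ and radii $(r_{v},1)$, for which $Y$ has norm $|\theta|_{v}$.
This gives
\begin{displaymath}
\log|F_{\mu\nu}|_{v} \leq (B+M+n\mu)\log|\theta|_{v}
+N \left( \lambda_{v}(\al)+\eps_{v}(n) \right)+O(\log T).
\end{displaymath}
By Lemma~\ref{lem:dim} and \eqref{eq:budget}, the map $F \mapsto F_{\mu\nu}$
has rank at most
\begin{displaymath}
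d \left( T/2+\kappa nT+\kappa n\mu \right)+O(\log T).
\end{displaymath}

There are $T(T+1)/2$ pairs with $\mu+\nu<T$, and the sum of $\mu$ over them
is $(T^{3}-T)/6$. Hence the condition $\tau(F) \geq T$ defines a subspace of
codimension at most
\begin{displaymath}
\left( \frac{1}{4}+\frac{2\kappa n}{3} \right) dT^{3}+O(T^{2}\log T).
\end{displaymath}
Since $\kappa n \geq 1$, this is less than $\kappa ndT^{3}$ for large $T$.
\end{proof}

\vspace{3 mm}

Next we bound the weighted multiplicities from below. We do this for an
arbitrary polynomial, because the bound will be applied to each factor of $F$.

\begin{lemma}
\label{lem:lowbnd}
If $\Phi \in K[X,Y]$ is non-zero and $z \in Z_{i}$, then
\begin{displaymath}
\ord_{z}\Phi \geq \tau(\Phi)-H_{\beta_{i}}(\Phi).
\end{displaymath}
\end{lemma}

\begin{proof}
Write $z=(\beta,c)$ and $\tau=\tau(\Phi)$, and let $\cO_{i}$ be the valuation
ring of $\fp_{i}$ in $K$. Multiplying $\Phi$ by a non-zero element of $K$
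changes neither side. So we may assume that the coefficients of $\Phi$ lie in
$\cO_{i}$ and that one of them is a unit.

Write $\Phi=\sum_{\nu} G_{\nu}(X)(Y-\theta)^{\nu}$ with
$G_{\nu} \in \cO_{i}[X]$. For $\nu<\tau$, the polynomial $G_{\nu}$ vanishes to
order at least $\tau-\nu$ at $\al$. As $f$ is monic, irreducible and
separable, $f^{\tau-\nu}$ divides $G_{\nu}$ in $\cO_{i}[X]$. Therefore
\begin{equation}
\label{eq:ideal}
\Phi \in \left( f(X),\, Y-\theta \right)^{\tau}\cO_{i}[X,Y].
\end{equation}

Let $S$ be the set of places $v$ of $K(\beta,c)$ above $\fp_{i}$ for which
$|\theta-c|_{v}<1$. At each place of $K(c)$ above $\fp_{i}$, the element
$\theta$ is congruent to exactly one root of $P_{i}$. Since $\bbF_{q}$ is the
full field of constants of $K$, the Galois group of $K(c)$ over $K$ permutes
these $\ell_{i}$ roots transitively. Hence
\begin{equation}
\label{eq:weight}
\sum_{v \in S} n_{v}=1/\ell_{i}.
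\end{equation}

Put $\rho=q^{-\ell_{i}}$ and let $v \in S$. Then
$|\theta-c|_{v}=|P_{i}(\theta)|_{v} \leq \rho$, and
$|f(\beta)|_{v} \leq \rho$ by (b). Consider the norm at $v$ with centre
$(\beta,c)$ and radii $(\rho,\rho)$. Both $f(X)$ and $Y-\theta$ have norm at
most $\rho$, and every element of $\cO_{i}[X,Y]$ has norm at most $1$. By
\eqref{eq:ideal}, the Taylor coefficients of $\Phi$ at $z$ satisfy
\begin{displaymath}
\log|\Phi_{\mu\nu}|_{v} \leq -\ell_{i}(\tau-\mu-\nu)
\quad \mbox{ for } v \in S.
\end{displaymath}
By our normalisation of $\Phi$, these places contribute nothing to
$H_{\beta}(\Phi)$.

At every other place we use only $|c|_{v} \leq 1$, which gives
\begin{displaymath}
\log|\Phi_{\mu\nu}|_{v}
\leq \log\|\Phi\|_{v}(\beta,0;r_{v},1)+n\mu\log^{+}|\theta|_{v}.
\end{displaymath}

If $\Phi_{\mu\nu} \neq 0$, the product formula and \eqref{eq:weight} now show
that
\begin{displaymath}
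0 \leq H_{\beta}(\Phi)+\kappa n\mu-(\tau-\mu-\nu).
\end{displaymath}
That is, $\omega\mu+\nu \geq \tau-H_{\beta_{i}}(\Phi)$.
\end{proof}

\vspace{3 mm}

For the upper bound, we intersect a curve with its inverse image under the
map $(x,y) \mapsto (x,y^{q})$.

\begin{lemma}
\label{lem:upbnd}
Let $\Phi \in K[X,Y]$ be irreducible, of degree $N_{\Phi}$ in $X$ and
$M_{\Phi}$ in $Y$, and suppose that it is not a scalar multiple of an element
of $\bbF_{q}[Y]$. Let $m_{1},\ldots,m_{s}$ be non-negative real numbers such
that $\ord_{z}\Phi \geq m_{i}$ for all $z \in Z_{i}$. Then
\begin{displaymath}
d\sum_{i=1}^{s} \ell_{i}m_{i}
\leq \sqrt{(q+1)\,\omega\, d\Lambda\, N_{\Phi}M_{\Phi}}
+\omega\,\ell_{\max}N_{\Phi}.
\end{displaymath}
\end{lemma}

\begin{proof}
If $M_{\Phi}=0$, then each of the $d$ conjugates of $\beta_{i}$ is a root of
$\Phi$ of multiplicity at least $m_{i}/\omega$. By (a),
$d\sum_{i} m_{i} \leq \omega N_{\Phi}$, which is enough.

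Suppose that $M_{\Phi} \geq 1$ and put $\Psi(X,Y)=\Phi(X,Y^{q})$. We claim
that $\Phi$ does not divide $\Psi$. If it did, the finite set of roots $y$ of
$\Phi$ in an algebraic closure of $K(X)$ would be stable under
$y \mapsto y^{q}$. Such a root would then lie in $\overline{\bbF}_{q}$. Its
minimal polynomial over $\bbF_{q}$ stays irreducible over $K(X)$, and so by
Gauss's lemma $\Phi$ would be a scalar multiple of it. This was excluded.
Thus $\Phi$ and $\Psi$ are coprime in $K[X,Y]$, and hence in
$\overline{K}[X,Y]$. By B\'{e}zout's theorem on $\bbP^{1} \times \bbP^{1}$,
their intersection multiplicities $I_{z}$ at the points
$z \in \overline{K}^{2}$ satisfy
\begin{equation}
\label{eq:bezout}
\sum_{z} I_{z} \leq N_{\Phi} \cdot qM_{\Phi}+M_{\Phi} \cdot N_{\Phi}
=(q+1)N_{\Phi}M_{\Phi}.
\end{equation}

Let $z=(\beta,c) \in Z_{i}$. Then $(\beta,c^{q}) \in Z_{i}$ as well, and
\begin{displaymath}
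\Psi(\beta+U,c+V)=\Phi(\beta+U,c^{q}+V^{q}).
\end{displaymath}
Hence $\ord_{z}\Psi \geq m_{i}$. Substitute $U=W^{\omega}$ in the expansions
of $\Phi$ and $\Psi$ at $z$. This multiplies their intersection multiplicity
by $\omega$, because $\overline{K}[[W,V]]$ is free of rank $\omega$ over
$\overline{K}[[U,V]]$. After the substitution, both have ordinary
multiplicity at least $m_{i}$ at the origin. Therefore
$\omega I_{z} \geq m_{i}^{2}$, and \eqref{eq:bezout} gives
\begin{displaymath}
d\sum_{i=1}^{s} \ell_{i}m_{i}^{2} \leq (q+1)\,\omega\, N_{\Phi}M_{\Phi}.
\end{displaymath}
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lem:main}
If {\rm (a)}, {\rm (b)} and {\rm (c)} hold, then
\begin{displaymath}
\Lambda \leq 16\kappa^{2}(\kappa n+1)\max \left( 4(q+1)n,\, \ell_{\max} \right).
\end{displaymath}
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{lem:aux} and write it as a product of irreducible
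polynomials $\Phi \in K[X,Y]$, with repetitions allowed. Put
\begin{displaymath}
m_{i}(\Phi)=\max \left( 0,\, \tau(\Phi)-H_{\beta_{i}}(\Phi) \right).
\end{displaymath}
Both $\tau$ and $H_{\beta_{i}}$ are additive on products, so
\begin{displaymath}
\sum_{\Phi} m_{i}(\Phi) \geq \tau(F)-H_{\beta_{i}}(F) \geq T/2-O(\log T).
\end{displaymath}

If $\Phi$ is a scalar multiple of an element of $\bbF_{q}[Y]$, then
$H_{\beta_{i}}(\Phi)=0$, and $\tau(\Phi)=0$ because $\theta$ is not constant.
So $m_{i}(\Phi)=0$. For every other factor, Lemma~\ref{lem:lowbnd} allows us
to apply Lemma~\ref{lem:upbnd} with $m_{i}=m_{i}(\Phi)$. We add the resulting
inequalities. Since $\sum N_{\Phi} \leq N$ and $\sum M_{\Phi} \leq M$, we have
$\sum \sqrt{N_{\Phi}M_{\Phi}} \leq \sqrt{NM}$, and so
\begin{displaymath}
d\Lambda \left( T/2-O(\log T) \right)
\leq \sqrt{(q+1)\,\omega\, d\Lambda\, NM}+\omega\,\ell_{\max}N.
\end{displaymath}

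Insert the values of $N$ and $M$, divide by $d\Lambda T$, and let $T$ tend to
infinity. We obtain
\begin{displaymath}
\frac{1}{2} \leq 2\kappa\sqrt{\frac{(q+1)n\omega}{\Lambda}}
+\frac{4\kappa^{2}\omega\,\ell_{\max}}{\Lambda}.
\end{displaymath}
One of the two terms on the right is at least $1/4$, and this is the
assertion of the lemma.
\end{proof}

\vspace{3 mm}

{\bf 3. Proof of the Theorems.}

We begin with Theorem~\ref{thm:carlitz}, so we are in the Carlitz case. By
Lemma~\ref{lem:local}(i), we may assume that $\al$ is integral.

Let $n$ be the least integer with $q^{n} \geq 32d$. Then
$1 \leq n<\log d+6$, and $d\eps(n) \leq 1/32$ by Lemma~\ref{lem:local}(iii).
Put $Q=(q+1)(n+1)$, and let $\ell$ be the least integer with
$q^{\ell} \geq 66nQ$.

Since $q^{n} \geq 32$, we have $Q \geq 15$, as one sees by considering
$n=1,2,3$ and $n \geq 4$ separately. Hence
$q^{\ell}<66qnQ<66Q^{2}<2^{Q}$, and so
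\begin{equation}
\label{eq:ell}
\ell \leq \ell\log_{2}q<Q.
\end{equation}

Suppose, for a contradiction, that
\begin{equation}
\label{eq:suppose}
d\hh(\al) \leq \frac{1}{32q^{\ell}}.
\end{equation}

Consider the monic irreducible polynomials $P \in \bbF_{q}[\theta]$ whose
degree divides $\ell$. Their product is $\theta^{q^{\ell}}-\theta$, so their
degrees add up to $q^{\ell}$. Discard those for which $C_{P}(\al)$ has degree
less than $d$. By Lemma~\ref{lem:conj}, at most $\log_{2}d<n\log_{2}q$ are
discarded, and by \eqref{eq:ell} their degrees add up to less than $nQ$.

Call the remaining polynomials $P_{1},\ldots,P_{s}$. Let $\fp_{i}$ be the
place defined by $P_{i}$, and put $\beta_{i}=C_{P_{i}}(\al)$. Then
$\ell_{i}=\deg P_{i}$, and
\begin{displaymath}
\Lambda>65nQ \quad \mbox{ and } \quad \ell_{\max}<Q.
\end{displaymath}

Condition (a) holds by Lemma~\ref{lem:conj}. For (b), we use Carlitz's
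congruence $C_{P}(X) \equiv X^{q^{\deg P}} \bmod P$, valid for monic
irreducible $P$ (see \cite[Chapter~12]{Rosen}). It gives
\begin{displaymath}
f(C_{P}(X)) \equiv f \left( X^{q^{\deg P}} \right)
\equiv f(X)^{q^{\deg P}} \bmod P,
\end{displaymath}
so that $f(\beta_{i}) \in P_{i}\cO[\al]$. Finally,
$\hh(\beta_{i})=q^{\ell_{i}}\hh(\al)$, and so (c) follows from
\eqref{eq:suppose} and $d\eps(n) \leq 1/32$.

Lemma~\ref{lem:main} now gives
\begin{displaymath}
\Lambda \leq \max \left( 64nQ,\, 16(n+1)Q \right)=64nQ,
\end{displaymath}
which is a contradiction. Thus \eqref{eq:suppose} is false. Using
$q+1 \leq 3q/2$, we conclude that
\begin{displaymath}
d\hh(\al)>\frac{1}{32q^{\ell}}>\frac{1}{2112\,q(q+1)n(n+1)}
>\frac{1}{3200\,q^{2}(\log d+7)^{2}}.
\end{displaymath}
This proves Theorem~\ref{thm:carlitz}.

\vspace{3 mm}

We turn to Theorem~\ref{thm:cm}. We need two standard facts, for which we
refer to Goss \cite[Section~4.7 and Chapter~7]{Goss} and Hayes \cite{Hayes}.

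First, the field of fractions $E$ of the endomorphism ring of $\phi$ has only
one place above the infinite place of $A_{0}$. We embed $E$ in
$\overline{K_{0}}$ by sending an endomorphism to its linear coefficient. Let
$A$ be the integral closure of $A_{0}$ in $E$. Then $\phi$ is isogenous over
$\overline{K_{0}}$ to the restriction to $A_{0}$ of a sign-normalised Drinfeld
$A$-module $\psi$ of rank one. That is, there is a non-zero additive
polynomial $u$ with $u \circ \phi_{a}=\psi_{a} \circ u$ for all
$a \in A_{0}$.

Second, the coefficients of the $\psi_{a}$ are integral over $A$, and their
leading coefficients are constants. They generate a finite abelian extension
$H^{+}$ of $E$, which is unramified at the primes of $A$. A prime $\fq$ of $A$
which splits completely in $H^{+}$ has a generator $\pi$ such that
$\psi_{\pi}$ has degree $\#(A/\fq)$ and
\begin{equation}
\label{eq:hayes}
\psi_{\pi}(X) \equiv X^{\#(A/\fq)}
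\end{equation}
modulo every prime of $H^{+}$ above $\fq$.

Let $K$ be a finite extension of $K_{0}$ which contains $H^{+}$ and the
coefficients of $u$, and let $\bbF_{q}$ now be its full field of constants.
Choose a non-constant $\theta \in A_{0}$ and put $g=\psi_{\theta}$. This puts
us in the setting of Section~2, with $\cO$ the integral closure of $A$ in $K$.

The point $u(\al)$ is separable of degree at most $d$ over $K$. It is not a
torsion point of $\psi$, because every non-zero ideal of $A$ meets $A_{0}$
non-trivially and the kernel of $u$ is a finite $A_{0}$-module. Since
$h(u(z))=(\deg u)h(z)+O(1)$, the height $\hh(u(\al))$ is a fixed positive
multiple of $\hh_{\phi}(\al)$. As $d(1+\log d)^{2}$ increases with $d$, it is
enough to prove the theorem for $\psi$ over $K$.

So let $\al$ be a non-torsion point of $\psi$ which is separable of degree
$d$ over $K$. As before, we may assume that it is integral. In what follows,
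the constants depend only on $\psi$, $K$ and $\theta$. By
Lemma~\ref{lem:local}(iii), we can choose a positive integer $n$ with
\begin{displaymath}
\log_{2}d \leq n=O(1+\log d) \quad \mbox{ and } \quad
d\eps(n) \leq \frac{1}{32\kappa^{2}}.
\end{displaymath}
Let $c_{1}$ be a large constant, and let $\ell$ be the least integer with
$q^{\ell} \geq c_{1}n^{2}$. Since $\ell \leq 2q^{\ell/2}$, we have
\begin{equation}
\label{eq:small}
n^{2} \leq q^{\ell}/c_{1} \quad \mbox{ and } \quad
\ell n \leq 2q^{\ell}/\sqrt{c_{1}}.
\end{equation}
Suppose that $d\hh(\al) \leq 1/(32\kappa^{2}q^{\ell})$.

The field $K$ has $q^{\ell}/\ell+O(q^{\ell/2})$ places of degree $\ell$
\cite[Theorem~5.12]{Rosen}. Let $p$ be the characteristic. If the residue of
$\theta$ at a finite place of degree $\ell$ does not generate the residue
field over $\bbF_{p}$, then the place lies above a place of
$\bbF_{p}(\theta)$ with at most $q^{\ell/2}$ residue classes. This accounts
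for only $O(q^{\ell/2})$ places. Moreover, at most $[K:E]$ places of $K$ lie
above any one prime of $A$. Hence, if $c_{1}$ is large, there are at least
$q^{\ell}/(2[K:E]\ell)$ finite places $\fp_{i}$ of degree $\ell$ which lie
above distinct primes $\fq_{i}$ of $A$ and whose residue fields are generated
over $\bbF_{p}$ by $\theta$.

For these places, $\ell_{i}=\ell$. Since $\theta \in A$, we also have
$A/\fq_{i}=\cO/\fp_{i}$. Therefore $\fq_{i}$ splits completely in $H^{+}$. Let
$\pi_{i}$ be a generator of $\fq_{i}$ satisfying \eqref{eq:hayes}, and put
$\beta_{i}=\psi_{\pi_{i}}(\al)$. By Lemma~\ref{lem:conj}, condition (a) holds
after at most $n$ indices are discarded. Condition (b) holds because
$f(\psi_{\pi_{i}}(X)) \equiv f(X)^{q^{\ell}} \bmod \fp_{i}$, and (c) holds
because $\hh(\beta_{i})=q^{\ell}\hh(\al)$.

Lemma~\ref{lem:main} therefore gives
\begin{displaymath}
\frac{q^{\ell}}{2[K:E]}-\ell n \leq \Lambda=O(n^{2}+\ell n),
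\end{displaymath}
with an implied constant independent of $c_{1}$. By \eqref{eq:small}, this is
impossible once $c_{1}$ is large enough. For such a $c_{1}$, we conclude that
\begin{displaymath}
d\hh(\al)>\frac{1}{32\kappa^{2}q^{\ell}}
>\frac{1}{32\kappa^{2}q\,c_{1}n^{2}}.
\end{displaymath}
Since $n=O(1+\log d)$, Theorem~\ref{thm:cm} follows.

\end{document}
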